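\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Topological Mixing of Random Substitutions without Recognisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study primitive compatible random substitutions on an arbitrary finite alphabet, with no recognisability assumption.
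We show that the associated subshift is topologically weakly mixing exactly when an arithmetic condition on inflated return words holds.
This removes recognisability from the theorems of Miro, Rust, Sadun and Tadeo.
We then give a decidable criterion which is equivalent to topological mixing of all orders, with no restriction on the eigenvalues.
For large classes of non-deterministic random substitutions, including all irreducible ones on an odd number of letters, the arithmetic condition alone is equivalent both to topological mixing and to topological mixing of all orders.
\end{abstract}

\maketitle

\section{Introduction}
A random substitution replaces each letter by one of finitely many words, with a separate choice at every occurrence.
The resulting sequences, first considered by Godr\`eche and Luck \cite{GL}, have a hierarchical structure but typically also positive entropy.
The hierarchy tends to obstruct mixing, while the freedom of choice tends to produce it.
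Rust and Spindeler \cite{RS} asked for a method of determining which effect prevails.

For deterministic substitutions, Dekking and Keane \cite{DK} showed that topological mixing can occur, and that mixing of order two need not imply mixing of order three.
Kenyon, Sadun and Solomyak \cite{KSS} proved that, on two letters and with second eigenvalue greater than $1$ in modulus, topological mixing is equivalent to a coprimality condition.
Miro, Rust, Sadun and Tadeo \cite{MRST} extended this to compatible random substitutions that are locally recognisable.
They also excluded mixing in the Pisot case when suitable recognisable words exist, and Escolano, Ma\~nibo and Miro \cite{EMM} constructed such words for an infinite family.
Recognisability is a serious restriction here, because Moss\'e's theorem \cite{Mosse} fails for random substitutions.

In this work we drop the hypotheses on recognisability, on the size of the alphabet and on the eigenvalues.
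We completely classify the two properties that lie on either side of topological mixing, namely topological weak mixing and topological mixing of all orders.
They coincide whenever different realisations of a super-word can drift apart without bound, a property that we call \emph{slipping}.
In that case topological mixing is classified as well.
We do not decide mixing of order two for those weakly mixing systems that do not slip.
That case contains the problem for deterministic substitutions; see Remark~\ref{rem:open}.

In Section~\ref{SEC:def}, we fix notation and state the results.
In Section~\ref{SEC:weak}, we classify topological weak mixing, using extremal words as a substitute for recognisability.
In Section~\ref{SEC:all}, we classify topological mixing of all orders.
In Section~\ref{SEC:matrix}, we use Rips' theorem on $\R$-trees to show that for many matrices any amount of randomness forces slipping.
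Finally, Section~\ref{SEC:examples} contains examples.

\section{Definitions and main results}\label{SEC:def}

\subsection{Random substitution subshifts}
Let $\A$ be an alphabet with $d\ge2$ letters, and let $\Phi(u)\in\Z^d$ be the vector of letter counts of a word $u$.
A \emph{random substitution} $\vartheta$ assigns to each letter $a$ a non-empty finite set $\vartheta(a)$ of non-empty words.
It acts on words by concatenating independent choices, and so can be iterated.
The elements of $\vartheta^n(a)$ are \emph{super-words}, and their subwords are \emph{legal}.
The subshift $(X_\vartheta,\sigma)$ consists of the bi-infinite sequences all of whose subwords are legal.
A \emph{marginal} is a substitution $\theta$ with $\theta(a)\in\vartheta(a)$ for all $a$.
We call $\vartheta$ \emph{non-deterministic} if it has more than one marginal.

We say that $\vartheta$ is \emph{compatible} if there is a matrix $M$ with $\Phi(w)=M\Phi(a)$ whenever $w\in\vartheta(a)$.
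It is then \emph{primitive} if a power of $M$ is positive, and \emph{irreducible} if the characteristic polynomial of $M$ is irreducible over $\Q$.
\textbf{Throughout, $\vartheta$ is primitive and compatible.}
Let $\lambda>1$ be the Perron--Frobenius eigenvalue, and let $\lambda_2$ be an eigenvalue of next largest modulus.

Linear functionals on $\R^d$ are written as row vectors and are evaluated on words through $\Phi$.
Put
\[
\ell_n=(1,\dots,1)M^n,\qquad L=\lim_{n\to\infty}\lambda^{-n}\ell_n .
\]
Thus $\ell_n(u)=|\vartheta^n(u)|$ is the common length of the words in $\vartheta^n(u)$, and $LM=\lambda L$.
The values of $L$ on letters are positive, and we write $L_{\min}$ and $L_{\max}$ for the least and greatest.
Let $R$ be the vector with $MR=\lambda R$ and $\ell_0(R)=1$.

By primitivity, a given legal word occurs in some word of $\vartheta^n(a)$ for every $a$ and all large $n$.
Hence every legal word occurs in a point of $X_\vartheta$, any two legal words occur in a third, and all powers of $\vartheta$ have the same legal words.
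A \emph{level-$n$ tile} is a pair $(I,a)$, where $a$ is a letter and $I\subset\Z$ is an interval of $\ell_n(a)$ integers.
A \emph{level-$n$ decomposition} of $x\in X_\vartheta$ is a partition of $\Z$ into level-$n$ tiles whose labels spell an element of $X_\vartheta$, such that $x_I\in\vartheta^n(a)$ for each tile $(I,a)$.
Decompositions exist by compactness, but need not be unique.

A non-empty word $r$ is a \emph{return word to $u$} if $ru$ is legal and begins with $u$.
We do not require the return to be the first one.
A \emph{return word} is a return word to some letter.
Let $\Gamma\subset\Z^d$ be the group generated by the vectors $\Phi(r)$ of return words, and let $\Gamma_\R$ be its real span.
Applying a marginal shows that $M\Gamma\subset\Gamma$.

Take a legal word containing every legal two-letter word, and let $h(a)$ be the image under $\Phi$ of the prefix preceding its first $a$.
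Every other prefix preceding an $a$ is mapped into $h(a)+\Gamma$, so
\begin{equation}\label{eq:h}
h(b)\equiv h(a)+\Phi(a)\pmod\Gamma\qquad\text{whenever $ab$ is legal.}
\end{equation}
It follows that $\Gamma$ is generated by the cycles of the graph on $\A$ whose edges are the legal two-letter words.
In particular, $\Gamma$ is computable, and so is
\[
\kappa_\vartheta=\gcd\{\,|\vartheta^d(r)| : r\text{ is a return word}\,\}.
\]

\subsection{Mixing of substitution subshifts}
\begin{definition}
The subshift $X_\vartheta$ is \emph{topologically mixing of order $k$} if, for all legal words $u_1,\dots,u_k$, there is an $N$ with the following property.
Whenever $n_1,\dots,n_k\in\Z$ are pairwise at least $N$ apart, some $x\in X_\vartheta$ contains each $u_i$ at position $n_i$.
\emph{Topological mixing} is the case $k=2$.
The subshift is \emph{topologically weakly mixing} if $\sigma\times\sigma$ is topologically transitive.
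\end{definition}

Topological mixing implies topological weak mixing.
The result that we improve is the following.

\begin{theorem}[\cite{MRST}]\label{thm:MRST}
Suppose that $d=2$, that $|\lambda_2|>1$ and that $\vartheta$ is locally recognisable.
Then $X_\vartheta$ is topologically mixing if and only if $\gcd\{|\vartheta^n(a)|:a\in\A\}=1$ for all $n\ge1$.
\end{theorem}

On larger alphabets, coprimality has to be replaced by the condition that governs the eigenvalues of deterministic substitutions, due to Host \cite{Host} and to Ferenczi, Mauduit and Nogueira \cite{FMN}.
Write $\|t\|$ for the distance from a real number $t$ to $\Z$.

\begin{definition}
Let $E_\vartheta$ be the group of all $\alpha\in\R$ such that $\|\alpha\,\ell_n(r)\|\to0$ for every return word $r$.
We call $\vartheta$ \emph{non-resonant} if $E_\vartheta=\Z$.
\end{definition}

\begin{theorem}\label{thm:weak}
The subshift $X_\vartheta$ is topologically weakly mixing if and only if $\vartheta$ is non-resonant.
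\end{theorem}

Together with Lemma~\ref{lem:arith} below, this gives the non-mixing theorems of \cite{MRST,EMM} without any recognisable words.

\begin{corollary}\label{cor:gcd}
If $|\lambda_2|<1$, or if $\gcd\{|\vartheta^n(a)|:a\in\A\}>1$ for some $n$, then $X_\vartheta$ is not topologically weakly mixing.
\end{corollary}

The proof of sufficiency in \cite{MRST} does not use recognisability, so that hypothesis can be deleted from Theorem~\ref{thm:MRST}.
Our second main result needs one more notion.

\begin{definition}
We say that $\vartheta$ \emph{slips} if $|\vartheta(p)|-|\vartheta(p')|$ is unbounded as $p,p'$ range over prefixes of equal length of two words in a common set $\vartheta^n(a)$, with $n$ and $a$ arbitrary.
\end{definition}

Each choice of positive probabilities on the sets $\vartheta(a)$ determines an invariant \emph{frequency measure} $\mu$ on $X_\vartheta$ \cite{GS}, whose construction we recall in Section~\ref{sub:measure}.

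\begin{theorem}\label{thm:all}
For any frequency measure $\mu$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X_\vartheta$ is topologically mixing of all orders;
\item $\vartheta$ is non-resonant and slips;
\item the tail $\sigma$-algebra $\bigcap_K\sigma(x_i:|i|\ge K)$ is $\mu$-trivial.
\end{enumerate}
There is an algorithm which, given $\vartheta$, decides whether these conditions hold.
\end{theorem}

In particular, a random substitution that slips is topologically mixing if and only if it is non-resonant.
Deterministic substitutions never slip.
For non-deterministic ones, slipping can often be read from the matrix, which leads to a direct generalisation of Theorem~\ref{thm:MRST}.

\begin{theorem}\label{thm:matrix}
Let $\vartheta$ be non-deterministic, and assume one of the following:
\begin{enumerate}[(i)]
\item every eigenvalue of $M$ has modulus greater than $1$, and $\ell_1,\dots,\ell_d$ are linearly independent;
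\item $\vartheta$ is irreducible, and neither $1/\lambda$ nor $-1/\lambda$ is an eigenvalue of $M$. The latter is automatic if $d$ is odd or $|\det M|\ne1$.
\end{enumerate}
Then topological weak mixing, topological mixing, topological mixing of all orders and non-resonance are equivalent.
In case (i), and in case (ii) when $d$ is prime, they hold if and only if $|\lambda_2|>1$ and $\kappa_\vartheta=1$.
\end{theorem}

Example~\ref{ex:surface} shows that irreducibility alone is not enough.

\subsection{The arithmetic condition}
The next lemma is in the spirit of \cite{FMN}.

\begin{lemma}\label{lem:arith}
\begin{enumerate}[(a)]
\item $E_\vartheta$ contains a non-integer rational if and only if $\ell_k(\Gamma)\subset p\Z$ for some prime $p$ and some $k\ge1$, if and only if $\kappa_\vartheta>1$.
\item If $\alpha\in E_\vartheta$, then $\alpha\ell_0=z+s$ on $\Gamma$, where $z$ is a functional that is rational on $\Gamma$, and $s$ is a functional on $\R^d$ with $sM^n\to0$.
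\item If $|\lambda_2|<1$, then $E_\vartheta\ne\Z$.
\item If every eigenvalue has modulus greater than $1$, then $E_\vartheta\subset\Q$.
If $\vartheta$ is irreducible, then each $\alpha\in E_\vartheta$ lies in $\Q(\lambda)$ and is fixed by every embedding that sends $\lambda$ to a number of modulus at least $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first equivalence holds because $\Gamma$ is finitely generated and $M\Gamma\subset\Gamma$.
For the second, $M$ acts on $\operatorname{Hom}(\Gamma,\Z/p)$, which has dimension at most $d$.
So an element killed by a power of $M$ is killed by $M^d$.

(b) On $\Gamma$, write $\alpha\ell_n=z_n+s_n$ with $z_n$ integer-valued and $s_n\to0$.
Then $z_{n+1}-z_nM$ is integer-valued and tends to $0$, so it vanishes for all $n$ from some $k$ onwards.
The images of the powers of $M$ on $\operatorname{Hom}(\Gamma,\Q)$ stabilise after $d$ steps.
Hence $z_kM^d=zM^{k+d}$ for some rational $z$, and $s'=\alpha\ell_0-z$ satisfies $s'M^n\to0$ on $\Gamma_\R$.
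Let $P$ be the spectral projection of $M$ for the eigenvalues of modulus less than $1$.
It is a real polynomial in $M$, so it preserves $\Gamma_\R$, and $s'P=s'$ there.
Extend $s'$ to $\R^d$ arbitrarily and put $s=s'P$.

(c) Here $\ell_{n+1}-\lambda\ell_n\to0$, so $\lambda\in E_\vartheta$.
If $\lambda$ is an integer, then $\ell_{n+1}=\lambda\ell_n$ for large $n$, so $1/\lambda\in E_\vartheta$.

(d) In the first case $s=0$ in (b).
In the second, $\Gamma_\R=\R^d$ and $R\in\Q(\lambda)^d$.
If $R'$ is a conjugate of $R$ whose eigenvalue has modulus at least $1$, then $s(R')=0$, and so $\alpha=z(R')$.
\end{proof}

\section{Topological weak mixing}\label{SEC:weak}

We use a theorem of Furstenberg \cite{Fur}: in a topologically weakly mixing system, the set $\{n\ge1:U\cap\sigma^{-n}V\ne\varnothing\}$ contains arbitrarily long intervals for all non-empty open $U,V$.
In particular, all powers of $\sigma$ are then transitive, and every legal word has two return words whose lengths differ by $1$.

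\subsection{Bounded functionals}
We call a functional \emph{bounded} if it is bounded on the set of legal words.
As in the prefix decomposition of Dumont and Thomas \cite{DT}, each proper prefix $p$ of a word in $\vartheta^n(a)$ satisfies $\Phi(p)=\sum_{i<n}M^i\Phi(p_i)$, where the $p_i$ are proper prefixes of words in $\vartheta(\A)$.
Every legal word is the difference of two such prefixes.
So every functional $s$ with $sM^n\to0$ is bounded, the convergence being automatically exponential.

\begin{lemma}\label{lem:bounded}
Let $s$ be a bounded functional.
\begin{enumerate}[(a)]
\item For each $\varepsilon>0$ there is a legal word $u$ such that $|s(r)|<\varepsilon$ for every return word $r$ to $u$.
\item If $X_\vartheta$ is topologically weakly mixing and $\alpha|r|\equiv s(r)\pmod1$ for all return words $r$, then $\alpha\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose legal words $w_+$ and $w_-$ on which $s$ is at distance less than $\varepsilon$ from its supremum and its infimum respectively.
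Let $u$ be a legal word containing both, and let $r$ be a return word to $u$.
The two copies of $w_+$ in $ru$ give a legal word $r'w_+$ with $\Phi(r')=\Phi(r)$.
Thus $s(r)+s(w_+)\le\sup s$, and so $s(r)<\varepsilon$.
Using $w_-$ gives $s(r)>-\varepsilon$.

For (b), apply (a) to two return words to $u$ of consecutive lengths.
This gives $\|\alpha\|<2\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor:irrational}
If $X_\vartheta$ is topologically weakly mixing, then $E_\vartheta\subset\Q$, and for each letter $a$ the functional $u\mapsto|u|_a-R_a|u|$ is unbounded.
\end{corollary}
\begin{proof}
Let $\alpha\in E_\vartheta$, and take $z,s$ from Lemma~\ref{lem:arith}(b).
If $q\ge1$ is an integer with $qz(\Gamma)\subset\Z$, then Lemma~\ref{lem:bounded}(b) applied to $qs$ gives $q\alpha\in\Z$.
The second claim follows from the same lemma, as $0<R_a<1$.
\end{proof}

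\subsection{Common divisors}
Suppose that a prime $p$ divides the lengths of all inflated return words.
Without recognisability, a point may have decompositions in several different positions modulo $p$.
We show that under weak mixing every point would then have very many decompositions, and that suitably extremal points cannot.

\begin{lemma}\label{lem:many}
Suppose that $X_\vartheta$ is topologically weakly mixing and that $\ell_1(\Gamma)\subset p\Z$ for a prime $p$.
Then every $x\in X_\vartheta$ has $2^n$ level-$n$ decompositions, no two of which share a tile $(I,a)$.
\end{lemma}
\begin{proof}
By \eqref{eq:h}, the residue of $\min I-\ell_1(h(a))$ modulo $p$ is the same for all tiles $(I,a)$ of a level-$1$ decomposition.
Call it the \emph{phase} of the decomposition, and let $X_j$ be the set of points having a decomposition of phase $j$.
These $p$ sets are closed, cover $X_\vartheta$, and are permuted cyclically by $\sigma$.
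One of them therefore has non-empty interior.
As it is invariant under the transitive map $\sigma^p$, it equals $X_\vartheta$, and hence so do all the others.

Thus every point has two level-$1$ decompositions with different phases.
Apply this to $x$, then to each of the two resulting label sequences, and so on.
After $n$ steps we have $2^n$ chains of decompositions, each ending in a level-$n$ decomposition of $x$.

Consider two chains that agree up to level $j-1$ and use different phases at level $j$.
Suppose that they share a level-$n$ tile $(I,a)$.
Their first level-$j$ tiles inside $I$ start at the same place, and the labels $b,b'$ of these tiles are first letters of words in $\vartheta^{n-j}(a)$.
Choose $a'$ with $a'a$ legal, and let $c$ be the last letter of a word in $\vartheta^{n-j}(a')$.
Then $cb$ and $cb'$ are both legal, so $h(b)\equiv h(b')\pmod\Gamma$ by \eqref{eq:h}.
The two phases are therefore equal, which is a contradiction.
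\end{proof}

For a real functional $g$ and a word $w$, put
\[
\Sigma_g(w)=\sum_{u}\exp g(u),
\]
where $u$ runs over the proper prefixes of $w$, including the empty one.
Order the words with a given value of $\Phi$ by $\Sigma_g$, breaking ties lexicographically.
Since $\Sigma_g(uv)=\Sigma_g(u)+\exp(g(u))\Sigma_g(v)$, we have
\begin{equation}\label{eq:order}
w<w'\quad\Longrightarrow\quad uwv<uw'v .
\end{equation}
Let $W^g_n(a)$ be the greatest element of $\vartheta^n(a)$.
By \eqref{eq:order}, $W^g_{n+m}(a)$ is the concatenation of the words $W^g_n(b)$ as $b$ runs through some word of $\vartheta^m(a)$.

The next lemma uses the principle that many disjoint factorisations force periodicity, familiar from deterministic recognisability \cite{Mosse,BSTY}.

\begin{lemma}\label{lem:periodic}
Under the hypotheses of Lemma~\ref{lem:many}, the vector $R$ is rational.
Moreover, for each $g$, every functional vanishing on $R$ is bounded on the set of subwords of the words $W^g_n(a)$.
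\end{lemma}
\begin{proof}
Fix $g$ and omit it from the notation.
Given $n$, choose a legal word $u$ of length greater than $2\max_a\ell_n(a)$ that is greatest among the legal words with the same letter counts.
Extend it to a point $x\in X_\vartheta$.
If a tile $(I,a)$ of any level-$n$ decomposition of $x$ lies inside $u$, then $x_I=W_n(a)$.
Otherwise, replacing $x_I$ by $W_n(a)$ would produce a greater legal word, by \eqref{eq:order}.

By Lemma~\ref{lem:many}, the midpoint of $u$ lies in $2^n$ distinct such tiles.
At least $2^n/d$ of them have the same label $a$, so two of these start within $O(2^{-n}\lambda^n)$ of each other.
Thus $W_n(a)$ has a period of size $O(2^{-n}\lambda^n)$.
If $M^m$ is positive, this word contains every $W_{n-m}(b)$.
It follows that the least period $q_n(b)$ of $W_n(b)$ is $o(\lambda^n)$ for every letter $b$.

Now let $n$ be large, and let $W_n(b)$ be a subword of $W_{n+1}(a)$.
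It has the periods $q_n(b)$ and $q_{n+1}(a)$, and is longer than their sum.
By the theorem of Fine and Wilf \cite{FW}, their greatest common divisor is also a period, so $q_n(b)$ divides $q_{n+1}(a)$.
Since $W_n(b)$ contains a full period of $W_{n+1}(a)$, the latter word has period $q_n(b)$.
Hence $\max_a q_n(a)$ is eventually non-increasing, and so is bounded.

Each $W_n(a)$ is therefore a prefix of $rrr\cdots$, with $r$ in a fixed finite set.
As $\Phi(W_n(a))/\ell_n(a)\to R$, any $r$ that is used infinitely often satisfies $\Phi(r)=|r|R$.
Both claims follow.
\end{proof}

\begin{proposition}\label{prop:nonres}
If $X_\vartheta$ is topologically weakly mixing, then $\vartheta$ is non-resonant.
\end{proposition}
\begin{proof}
Suppose not.
By Corollary~\ref{cor:irrational} and Lemma~\ref{lem:arith}(a), we may replace $\vartheta$ by a power so that the hypotheses of Lemma~\ref{lem:many} hold.
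Let $f$ be one of the unbounded functionals in Corollary~\ref{cor:irrational}, so that $f(R)=0$.

We first apply Lemma~\ref{lem:periodic} with $g=0$.
It shows that $f$ is rational, and that the numbers $fM^n\Phi(b)=f(W^0_n(b))$ are bounded.
So $fM^n$ takes only finitely many values, and $fM^{2m}=fM^m$ for some $m\ge1$.
Put $f'=fM^m$.
Then $f'M^m=f'$ and $f'(R)=0$.
The functional $f-f'$ is killed by $M^m$ and so is bounded.
Hence $f'$ is unbounded.

Form a finite graph on $\A$ with an edge from $a$ to $b$, of weight $f'(u)$, for each prefix $ub$ of a word in $\vartheta^m(a)$.
Since $f'M^m=f'$, the weights of the paths of length $j$ from $a$ are exactly the values of $f'$ on proper prefixes of words in $\vartheta^{mj}(a)$.
These values are unbounded, so some cycle has weight $\omega\ne0$.
Say that it is based at $a$ and has length $c$.

Now take $g=(2mc\,\omega^{-1}\log\lambda)f'$.
For every multiple $n$ of $mc$, repeating the cycle gives a word in $\vartheta^n(a)$ with a proper prefix $u$ such that $\exp g(u)=\lambda^{2n}$.
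By maximality, $\Sigma_g(W^g_n(a))\ge\lambda^{2n}$.
However, $g(R)=0$, so Lemma~\ref{lem:periodic} gives $\Sigma_g(W^g_n(a))=O(\lambda^n)$.
This is a contradiction.
\end{proof}

\subsection{Frequency measures}\label{sub:measure}
For the converse, we use an extension of $X_\vartheta$ that records a decomposition at every level.
Fix a positive probability vector on each $\vartheta(a)$.
To \emph{fill} a tile is to subdivide it repeatedly, down to level $0$, by independent random choices.
Write $P_k(w\mid a)>0$ for the probability that $k$ subdivisions of $a$ produce $w\in\vartheta^k(a)$.

Consider a filled level-$n$ tile containing the origin, chosen so that each pair consisting of a label $a$ and a position $0\le i<\ell_n(a)$ of the origin has probability $R_a\lambda^{-n}$.
Since $MR=\lambda R$, these are probability distributions, and they are consistent as $n$ varies.
The resulting nested tiles almost surely exhaust $\Z$.
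We obtain a random sequence of tilings $(\mathcal T_n)_{n\ge0}$ of $\Z$, whose law is invariant under the shift $T$.
The law of the label sequence $x$ of $\mathcal T_0$ is the frequency measure $\mu$, and its support is $X_\vartheta$.

Let $\F_n$ be the $T$-invariant $\sigma$-algebra generated by $(\mathcal T_k)_{k\ge n}$, and let $\F_\infty=\bigcap_n\F_n$.
Given $\F_n$, the tiles of $\mathcal T_n$ are filled independently.
By Kolmogorov's zero--one law, a tail event of $x$ has conditional probability $0$ or $1$ given $\F_n$.
Therefore, up to null sets,
\begin{equation}\label{eq:tail}
\textstyle\bigcap_K\sigma(x_i:|i|\ge K)\subset\F_\infty .
\end{equation}

Call a function $f$ \emph{local} if, for some $m$, it depends only on the filled level-$m$ tile containing the origin.
Local functions are dense in $L^2$.
We write $f_n=\mathbb E[f\mid\F_n]$ for $n\le\infty$.
For $m\le n<\infty$, we have $f_n=F^a_n(i)$, where $a$ is the label of the level-$n$ tile containing the origin, $i$ is the position of the origin in it, and $F_n^a$ is a non-random function.

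\begin{lemma}\label{lem:eigen}
If $\vartheta$ is non-resonant, then every eigenfunction of $T$ in $L^2(\F_\infty)$ is constant.
\end{lemma}
\begin{proof}
Let $f$ and $m$ be as above.
The labels of the level-$m$ tiles in a level-$n$ tile have frequencies tending to $R$.
So the ergodic averages of $f_m$ converge uniformly to $\mathbb Ef$.
If $\phi\in L^2(\F_\infty)$ is invariant, it follows that $\langle f,\phi\rangle=\langle f_m,\phi\rangle=\mathbb Ef\,\mathbb E\bar\phi$.
Hence $\phi$ is constant.

Now let $\phi\circ T=e^{2\pi\mathrm i\alpha}\phi$ with $0\neq\phi\in L^2(\F_\infty)$.
By the above, we may assume $|\phi|=1$.
Let $r$ be a return word to a letter $b$.
Let $A_n$ be the event that the level-$n$ tiles, starting from the one containing the origin, spell $rb$.
If $rb$ occurs in $w\in\vartheta^k(a)$, then $A_n$ has probability at least $R_a\lambda^{-n-k}P_k(w\mid a)\ell_n(b)$, which is bounded below by some $c>0$.
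For local $f$ and large $n$, we have $f_n\circ T^{\ell_n(r)}=f_n$ on $A_n$.
Thus
\[
\sqrt c\,\big|e^{2\pi\mathrm i\alpha\ell_n(r)}-1\big|\le2\|\phi-f_n\|_2\le2\|\phi-f\|_2 .
\]
The right-hand side can be made arbitrarily small.
So $\alpha\in E_\vartheta=\Z$, and $\phi$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
One direction is Proposition~\ref{prop:nonres}.
Suppose that $\vartheta$ is non-resonant.
An eigenfunction of $(X_\vartheta,\mu)$ is tail-measurable, as one sees by approximating it by a function of finitely many coordinates and then shifting.
By \eqref{eq:tail} and Lemma~\ref{lem:eigen}, it is constant.
So $\mu\times\mu$ is ergodic.
As it has full support, $\sigma\times\sigma$ is transitive.
\end{proof}

\section{Topological mixing of all orders}\label{SEC:all}

\subsection{A necessary condition}
\begin{proposition}\label{prop:slipnec}
If $X_\vartheta$ is topologically mixing of all orders, then $\vartheta$ slips.
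\end{proposition}
\begin{proof}
Step 1: The functional $s=\lambda\ell_0-\ell_1$ is unbounded.
Otherwise, Lemma~\ref{lem:bounded} shows that $\lambda\in\Z$ and that $s$ vanishes on the return words to some legal word $u$.
Choose $n$ such that $u$ occurs in a word of $\vartheta^n(b)$ for every $b$.
If $r$ is a return word to $b$, use that word at both ends of $rb$.
This produces a return word to $u$ with letter counts $M^n\Phi(r)$.
Thus $\ell_{n+1}=\lambda\ell_n$ on $\Gamma$, and $1/\lambda\in E_\vartheta$, contrary to Theorem~\ref{thm:weak}.

Since $s(R)=0$, cutting a long super-word into blocks shows that $s$ cannot be strictly positive, or strictly negative, on all legal words of a given length.
So $\ell_1(u)-\ell_1(u')$ is unbounded over legal words $u,u'$ of equal length.

Step 2: We choose positions.
Fix a letter $a$.
It occurs with bounded gaps, so there are finitely many first return words $r_1,\dots,r_J$ to $a$.
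Restrict $n$ to an infinite set along which each $\ell_n(r_j)-\ell_n(r_{j'})$ either is constant or tends to infinity in modulus.
Let $C$ bound the moduli of the constants.
Let $J_0$ contain one index from each class of the relation of having constant difference.

Choose $0<\delta<L(a)/2$ such that no non-zero integer multiple of $\delta$ has the form $L(r_j)$ or $L(r_j)-L(r_{j'})$.
Choose an integer $K$ with $K\delta>\max_jL(r_j)+2L(a)$, and put $m_i=\lfloor i\delta\lambda^n\rfloor$.
The mutual distances between the positions
\[
m_i\quad\text{and}\quad m_i+\ell_n(r_j)\qquad(0\le i\le K,\ j\in J_0)
\]
tend to infinity with $n$.

Step 3: Suppose that $\vartheta$ does not slip.
Then there is an $S$ such that the values of $\ell_1$ on words occupying the same positions in two elements of $\vartheta^n(a)$ differ by at most $S$.
Choose legal $u,u'$ of equal length with $|\ell_1(u)-\ell_1(u')|>S+C\max_b\ell_1(b)$.
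For large $n$, some $x\in X_\vartheta$ contains $u$ at every $m_i$, and $u'$ at every $m_i+\ell_n(r_j)$ with $j\in J_0$.

Take a level-$n$ decomposition of $x$.
It has a tile labelled $a$ inside $[m_0,m_K]$, and this tile contains the copy of $u$ at some $m_i$.
The next tile labelled $a$ starts $\ell_n(r_j)$ later, for some $j$.
The corresponding word $u''$ in that tile starts within $C$ of a copy of $u'$.
So $|\ell_1(u)-\ell_1(u'')|\le S$ and $|\ell_1(u'')-\ell_1(u')|\le C\max_b\ell_1(b)$, which is a contradiction.
\end{proof}

\subsection{A sufficient condition}
We adapt the overlaps of Solomyak \cite{Sol} to pairs of realisations of one super-word.
Suppose that two words of some $\vartheta^k(a)$ begin with $pb$ and $p'c$, where $b,c$ are letters, and put $v=\Phi(p)-\Phi(p')$.
We call $(b,c,v)$ an \emph{overlap} if the interval
\begin{equation}\label{eq:interval}
[0,L(b)]\cap[-L(v),L(c)-L(v)]
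\end{equation}
has positive length, and a \emph{wide} overlap if its length is at least $L_{\min}/2$.

Let $Z_n$ be the span of the $\ell_j$ with $j\ge n$.
Then $Z_{n+1}=Z_nM\subset Z_n$, so $Z_n=Z_d$ for $n\ge d$.
Let $\N\subset\Z^d$ be the annihilator of $Z_d$.
It is $M$-invariant, and $L$ vanishes on it.
If $v\in\Z^d\setminus\N$, then $\ell_n(v)\ne0$ for infinitely many $n$.
An \emph{$\varepsilon$-pair} consists of wide overlaps $(b,c,v_1)$ and $(b,c,v_2)$ such that $v_1-v_2\notin\N$ and $|L(v_1-v_2)|<\varepsilon$.

\begin{lemma}\label{lem:overlaps}
If there are finitely many overlaps modulo $\N$, then $\vartheta$ does not slip.
Otherwise, there is an $\varepsilon$-pair for every $\varepsilon>0$.
\end{lemma}
\begin{proof}
Since $Z_dM^d=Z_d$, each of $\ell_0,\ell_1$ is the sum of an element of $Z_d$ and a functional killed by $M^d$, and the latter is bounded.
So in the first case $\ell_0(v)$ and $\ell_1(v)$ are bounded over all overlaps.
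Let $p,p''$ be proper prefixes of equal length of $w,w'\in\vartheta^k(a)$.
Let $p'$ be the longest prefix of $w'$ with $L(p')\le L(p)$.
Then $p$ and $p'$ define an overlap.
Hence $\ell_1(p)-\ell_1(p')$ and $|p''|-|p'|$ are bounded, and so is $\ell_1(p)-\ell_1(p'')$.

For the second case, give each letter its $L$-length.
A letter of $w$ either covers a letter of $w'$ or is covered by at most two of them, so it takes part in a wide overlap.
Thus the vector of every overlap is within bounded distance of the vector of a wide one.
There are therefore infinitely many wide overlaps modulo $\N$.
As $|L(v)|\le L_{\max}$, the pigeonhole principle gives an $\varepsilon$-pair.
\end{proof}

We now fix some computable constants.
Let $U$ be a legal word containing all legal two-letter words.
Choose $m$ such that $U$ occurs in a word of $\vartheta^m(a)$ for every $a$.
Choose $k>m$ with $\lambda^kL_{\min}/4>3\lambda^mL_{\max}$, and put $\varepsilon_0=\lambda^{-k}L_{\min}/8$.

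\begin{proposition}\label{prop:trivial}
If $\vartheta$ is non-resonant and has an $\varepsilon_0$-pair, then $\F_\infty$ is trivial.
\end{proposition}
\begin{proof}
It is enough to show that $f_\infty$ is constant for each local $f$.
For a word $w$, let $F^w_n$ be the function on $[0,\ell_n(w))\cap\Z$ obtained by concatenating the functions $F^a_n$ for the letters of $w$.
For sequences of functions, write $G_n\approx G'_n$ on $I_n$ if
\[
\sum_{n\ge n_0}\lambda^{-n}\sum_{i\in I_n\cap\Z}|G_n(i)-G'_n(i)|^2<\infty\quad\text{for some }n_0.
\]

Step 1: We compare realisations.
Let $w\in\vartheta^j(a)$.
With probability $R_a\lambda^{-n-j}P_j(w\mid a)$, the origin is at position $i$ of a level-$(n+j)$ tile labelled $a$ whose level-$n$ tiles spell $w$.
On this event, $f_n-f_{n+j}=F^w_n(i)-F^a_{n+j}(i)$.
The increments of the reverse martingale $(f_n)$ are orthogonal, so $\sum_n\|f_n-f_{n+j}\|_2^2\le j\|f\|_2^2$.
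Therefore
\begin{equation}\label{eq:mart}
F^w_n\approx F^a_{n+j}\quad\text{on }[0,\ell_{n+j}(a)).
\end{equation}
Apply this to the two words defining an overlap $(b,c,v)$.
It gives $F^b_n(i)\approx F^c_n(i+\ell_n(v))$ on the set where both sides are defined.

Step 2: We find an approximate period.
Let $(b,c,v_1)$, $(b,c,v_2)$ be an $\varepsilon_0$-pair, and put $t_n=\ell_n(v_1-v_2)$.
Then $|t_n|<\varepsilon_0\lambda^n$ for large $n$.
Let $I$ be the central subinterval of length $L_{\min}/4$ of the interval \eqref{eq:interval} for $v_1$.
For large $n$, all terms in the following are defined on $\lambda^nI$, and there
\[
F^b_n(i+t_n)\approx F^c_n(i+t_n+\ell_n(v_2))=F^c_n(i+\ell_n(v_1))\approx F^b_n(i).
\]

Step 3: We make this period global.
By the choice of $k$, some $w\in\vartheta^k(b)$ has a prefix $pU$ such that $[L(p),L(pU)]$ lies in the interior of $\lambda^kI$.
By \eqref{eq:mart} we have $F^b_n\approx F^w_{n-k}$.
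So Step 2 gives
\[
F^U_{n-k}(i+|t_n|)\approx F^U_{n-k}(i)
\]
on the set where both sides are defined.
For large $n$, every level-$(n-k)$ tile is longer than $|t_n|$.
Summing over legal two-letter words $aa'$, we then have
\[
\|f_{n-k}\circ T^{|t_n|}-f_{n-k}\|_2^2\le\lambda^{k-n}\sum_{aa'}\ \sum_{0\le i<\ell_{n-k}(a)}\big|F^{aa'}_{n-k}(i+|t_n|)-F^{aa'}_{n-k}(i)\big|^2 .
\]
Every $aa'$ occurs in $U$, so this is summable in $n$.
Conditional expectation onto $\F_\infty$ is a contraction commuting with $T$.
Hence
\[
\sum_n\|f_\infty\circ T^{t_n}-f_\infty\|_2^2<\infty .
\]

Step 4: It follows that the spectral measure of $f_\infty$ is carried by the set of $\xi$ with $\|\xi t_n\|\to0$.
This set is countable, by the following classical argument of Pisot.
The sequence $(t_n)$ satisfies a monic linear recurrence with integer coefficients.
For such a $\xi$, the nearest integers to $\xi t_n$ eventually satisfy the same recurrence, so they form one of countably many sequences.
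If $\xi$ and $\xi'$ give the same sequence, then $(\xi-\xi')t_n\to0$.
This forces $\xi=\xi'$, because $t_n$ is a non-zero integer infinitely often.

So $f_\infty$ is a sum of eigenfunctions in $L^2(\F_\infty)$, and is constant by Lemma~\ref{lem:eigen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Propositions~\ref{prop:nonres} and~\ref{prop:slipnec} show that (a) implies (b).
Lemma~\ref{lem:overlaps}, Proposition~\ref{prop:trivial} and \eqref{eq:tail} show that (b) implies (c).
A stationary process with trivial tail is mixing of all orders, and $\mu$ has full support, so (c) implies (a).

The algorithm first decides non-resonance.
Rational elements of $E_\vartheta$ are detected by $\kappa_\vartheta$.
For irrational ones, note that $R\in\Gamma_\R$, since $\lambda^{-n}M^n\Phi(r)\to L(r)R$.
Consider the rational functionals $z$ on $\Gamma$ for which $z(R)\ell_0-z$ vanishes on the generalised eigenspaces of $M|_{\Gamma_\R}$ with eigenvalues of modulus at least $1$.
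By Lemma~\ref{lem:arith}(b), each $\alpha\in E_\vartheta$ equals $z(R)$ for such a $z$.
Conversely, each such $z(R)$ has a positive integer multiple in $E_\vartheta$.
These $z$ are the rational solutions of a linear system with algebraic coefficients.
So we compute a basis and test whether $z(R)$ is rational on it.

Suppose that $\vartheta$ is non-resonant.
All overlaps are generated from the triples $(a,a,0)$ by repeating the following step.
Given $(b,c,v)$, choose prefixes $qb'$ and $q'c'$ of words in $\vartheta(b)$ and $\vartheta(c)$, and keep $(b',c',Mv+\Phi(q)-\Phi(q'))$ if its interval \eqref{eq:interval} has positive length.
This step is well defined modulo $\N$.
By Lemma~\ref{lem:overlaps}, after finitely many rounds either no new overlap appears modulo $\N$, or an $\varepsilon_0$-pair has appeared.
In the first case (b) fails, and in the second (c) holds.
\end{proof}

\begin{remark}\label{rem:open}
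Our results do not decide mixing of order two when $\vartheta$ is non-resonant and does not slip.
Both outcomes occur there, already for deterministic substitutions \cite{DK,KSS}.
However, Theorem~\ref{thm:weak} transfers deterministic results to the random setting.
Suppose that every weakly mixing deterministic substitution whose matrix is a power of $M$ is topologically mixing.
Then $X_\vartheta$ is topologically mixing if and only if $\vartheta$ is non-resonant.
Indeed, given legal $u,v$, follow \cite{MRST} and choose a marginal $\theta$ of a power of $\vartheta$ for which $u$, $v$ and $U$ are legal.
It has the same group $\Gamma$, and $E_\theta=E_\vartheta$ because $M\Gamma\subset\Gamma$.
So if $\vartheta$ is non-resonant, then $X_\theta\subset X_\vartheta$ is topologically mixing.
\end{remark}

\section{Expanding and irreducible random substitutions}\label{SEC:matrix}

\begin{theorem}[Rips, see \cite{GLP}]\label{thm:Rips}
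A finitely generated group acting freely by isometries on an $\R$-tree is a free product of free abelian groups and fundamental groups of closed surfaces.
\end{theorem}

We apply this to a group generated by the self-affine limit curves of a marginal.
Such curves go back to Dekking \cite{Dek}, and the tree is a variant of the tree of reduced paths of Berestovskii and Plaut \cite{BP}.

\begin{proposition}\label{prop:rips}
Let $\vartheta$ be non-deterministic, and suppose that
\begin{enumerate}[(1)]
\item $\ell_1,\dots,\ell_d$ are linearly independent;
\item no product of two eigenvalues of $M$, equal or distinct, is a root of unity;
\item $\lambda$ is not a Pisot number of degree at least $2$.
\end{enumerate}
Then $\vartheta$ slips.
\end{proposition}
\begin{proof}
By (1), $M$ is invertible, and by (2) it has no eigenvalue of modulus $1$.
Let $\pi\colon\R^d\to V$ be the spectral projection onto its expanding subspace, so that $L\pi=L$.
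The map $\pi$ is injective on $\Z^d$, since $M^nv\to0$ is impossible for a non-zero integer vector $v$.
Fix a marginal $\theta$ and distinct words $w,w'\in\vartheta(a)$.
Suppose that $\vartheta$ does not slip.

Step 1: We construct curves.
For a word $u$, let $\gamma^0_u\colon[0,L(u)]\to V$ be the broken line that visits $\pi\Phi(p)$ at time $L(p)$, for each prefix $p$ of $u$.
The curves $t\mapsto M^{-n}\gamma^0_{\theta^n(u)}(\lambda^nt)$ converge uniformly, as consecutive terms differ by $O(\|M^{-n}|_V\|)$.
The limit $\gamma_u$ runs from $0$ to $\pi\Phi(u)$, and
\[
L(\gamma_u(t))=t,\qquad\gamma_{\theta(u)}(\lambda t)=M\gamma_u(t).
\]
Moreover, $\gamma_{uv}$ is $\gamma_u$ followed by a translate of $\gamma_v$.

As $\vartheta$ does not slip, there is a $C$ with $|\ell_1(p)-\ell_1(p')|\le C(1+|\ell_0(p)-\ell_0(p')|)$ for all prefixes $p,p'$ of two words in a common $\vartheta^n(b)$.
Apply this to $\theta^j(p)$ and $\theta^j(p')$ for $j<d$, and use (1).
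We find that $\Phi(p)-\Phi(p')$ is uniformly bounded when $|p|=|p'|$.
So the broken lines of $\theta^n(w)$ and $\theta^n(w')$ stay a bounded distance apart, and $\gamma_w=\gamma_{w'}$.

Step 2: We construct a tree.
A \emph{path} is a continuous map $\gamma\colon[0,\tau]\to V$ such that $L\circ\gamma$ is piecewise linear, with finitely many pieces, each of slope $\pm1$.
It is \emph{reduced} if there is no interior time $t$ with $\gamma(t-s)=\gamma(t+s)$ for all small $s$.
Let $\Y$ be the set of reduced paths starting at $0$.
Define the distance between paths of durations $\tau,\tau'$ to be $\tau+\tau'-2\tau''$, where $\tau''$ is the duration of their longest common initial segment.
This makes $\Y$ an $\R$-tree, rooted at the trivial path.
Let $e\colon\Y\to V$ be the endpoint map.

The image under $e$ of a geodesic is a reduced path.
Conversely, a reduced path starting at $e(\gamma)$ is the image of exactly one geodesic starting at $\gamma$.
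This geodesic retraces $\gamma$ for as long as the path does, and then appends the remainder.
Let $\mathcal G$ be the group of isometries $\Psi$ of $\Y$ for which $e\circ\Psi-e$ is constant.
By unique lifting, $\mathcal G$ acts freely.
For each $\gamma\in\Y$, lifting translated paths from $\gamma$ defines an element $\Psi_\gamma\in\mathcal G$ sending the root to $\gamma$.

The map $u\mapsto\Psi_{\gamma_u}$ is multiplicative.
Let $G$ be the group generated by the images of the $d$ letters.
The homomorphism $\Psi\mapsto e\circ\Psi-e$ sends these generators to a basis of $\pi\Z^d\cong\Z^d$.
So the abelianisation of $G$ is $\Z^d$.
The map $\gamma\mapsto M\gamma(\cdot/\lambda)$ is a similarity of $\Y$ onto itself.
Conjugation by it sends $\Psi_{\gamma_u}$ to $\Psi_{\gamma_{\theta(u)}}$, and so restricts to an injective endomorphism $\psi$ of $G$ that induces $M$.
Finally, $G$ is not free.
Otherwise its $d$ generators would form a free basis, whereas $w$ and $w'$ have the same image.

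Step 3: We apply Theorem~\ref{thm:Rips}.
The abelianisation of $G$ is torsion-free.
So each non-free factor of $G$ is either free abelian of rank at least $2$, or the group of an orientable surface of genus at least $2$.
There is at least one such factor.
By the Kurosh subgroup theorem, $\psi$ maps each of them into a conjugate of one of them.
Hence there are such a factor $H$ and a $j\ge1$ for which $\psi^j$, followed by an inner automorphism, embeds $H$ in itself.
The abelianisation $\Lambda$ of $H$ is then an $M^j$-invariant direct summand of $\Z^d$.

Suppose that $H$ is a surface group.
Its proper subgroups are free or have larger genus, so the embedding is an automorphism.
Thus $M^j|_\Lambda$ preserves the intersection form up to sign.
It then has two eigenvalues with product $\pm1$, contrary to (2).

Suppose that $H$ is abelian.
It acts faithfully by translations on a line in $\Y$, with a dense group of translation lengths.
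Let $\gamma\colon\R\to V$ be the image of this line under $e$.
Then $\gamma(t+\tau)-\gamma(t)$ is independent of $t$ for a dense set of $\tau$, and so for all $\tau$.
Hence $\gamma(t)=\gamma(0)+ty$ with $L(y)=\pm1$, and $\pi\Lambda$ spans the line $\R y$.
It follows that $M^j|_\Lambda$ has the simple eigenvalue $\lambda^j$, and that its other eigenvalues are non-zero and of modulus less than $1$.
Its characteristic polynomial is therefore irreducible, and $\lambda^j$ is a Pisot number of degree at least $2$.
Any conjugate $\lambda'\ne\lambda$ of $\lambda$ has $|\lambda'|<\lambda$, so $(\lambda')^j$ is a conjugate of $\lambda^j$ other than $\lambda^j$.
Thus $|\lambda'|<1$, contrary to (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
If $|\lambda_2|<1$, then all four properties fail, by Lemma~\ref{lem:arith}(c) and Theorem~\ref{thm:weak}.
So let $|\lambda_2|\ge1$.
By Theorems~\ref{thm:weak} and~\ref{thm:all}, the four properties are equivalent once we verify the hypotheses of Proposition~\ref{prop:rips}.
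In case (i) these are clear.

In case (ii), irreducibility gives (1) and (3).
For each $j\geq 1$, the characteristic polynomial of $M^j$ is a power of the minimal polynomial of $\lambda^j$, and so is irreducible because $\lambda^j$ is simple.
If (2) fails, then for some $j$ it has two mutually inverse roots, so its set of roots is closed under inversion.
Then $M$ has exactly one eigenvalue of modulus $1/\lambda$.
This eigenvalue is real, contrary to (ii).
So (2) holds, and in particular $|\lambda_2|>1$.
For the last sentence of (ii), if $\pm1/\lambda$ is an eigenvalue, then $x\mapsto\pm1/x$ pairs off the eigenvalues, so $d$ is even and $|\det M|=1$.

Finally, Lemma~\ref{lem:arith}(d) gives $E_\vartheta\subset\Q$ in case (i).
It does so in case (ii) with $d$ prime as well, since an irrational element of $\Q(\lambda)$ then has $d$ distinct conjugates.
Now apply Lemma~\ref{lem:arith}(a).
\end{proof}

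\section{Examples}\label{SEC:examples}

\begin{example}
Let $\vartheta\colon a\mapsto\{b\},\ b\mapsto\{c\},\ c\mapsto\{abbb,babb\}$.
Its characteristic polynomial $x^3-3x-1$ is irreducible, with $\lambda\approx1.88$ and $\lambda_2\approx-1.53$.
The words $bb$ and $cc$ are legal, so $b$ and $c$ are return words.
As $|\vartheta^3(b)|=4$ and $|\vartheta^3(c)|=13$, we have $\kappa_\vartheta=1$.
By Theorem~\ref{thm:matrix}, $X_\vartheta$ is topologically mixing of all orders.
By Theorem~\ref{thm:all}, no marginal of any power of $\vartheta$ has this property.
\end{example}

\begin{example}
By Corollary~\ref{cor:gcd}, no primitive compatible random substitution of constant length is topologically weakly mixing.
Unlike recognisability, compatibility cannot be dropped from this statement.
The rule $a,b\mapsto\{aa,ab,ba,bb\}$ has constant length and generates the full shift.
\end{example}

\begin{example}\label{ex:surface}
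The surface groups in Proposition~\ref{prop:rips} do occur.
Consider the following rule, which is built from a loop of Rauzy induction:
\[
\vartheta\colon\ 1\mapsto\{4321,\,1234\},\quad2\mapsto\{2343432\},\quad3\mapsto\{343\},\quad4\mapsto\{4321234\}.
\]
Its characteristic polynomial is $x^4-7x^3+11x^2-7x+1$, whose roots satisfy $x+x^{-1}=\frac12(7\pm\sqrt{13})$.
So $\vartheta$ is irreducible, and three of its four eigenvalues have modulus at least $1$.
By Lemma~\ref{lem:arith}(d), $E_\vartheta\subset\Q$.
The legal words $12$, $21$, $23$, $32$, $34$, $43$ and $24$ show that $\Gamma=\Z^4$.
Since $\det M=1$, we get $\kappa_\vartheta=1$.
Thus $X_\vartheta$ is topologically weakly mixing.

Let $\theta$ be the marginal with $\theta(1)=4321$, and let $P=43212343432343432$.
Then $\theta(1234)=P\,1234$ and $\theta(4321)=P\,4321$.
So $\theta$ descends to the group $\langle1,2,3,4\mid1234=4321\rangle$, and all words in a given set $\vartheta^n(a)$ represent the same element of it.
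This is the fundamental group of the surface of genus two, and so is word-hyperbolic.
Positive words are geodesics, because the relation preserves the exponent sum.
In a hyperbolic group, geodesics with the same endpoints stay uniformly close at equal times.
Hence $\Phi(p)-\Phi(p')$ is bounded for prefixes of equal length, and $\vartheta$ does not slip.
By Theorem~\ref{thm:all}, $X_\vartheta$ is not topologically mixing of all orders, although $\vartheta$ is irreducible, non-deterministic and non-resonant.
\end{example}

\end{document}
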